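\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\m}{\mathcal}

\title{A short proof of the product bound for\\ non-trivial cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge 2k\ge 6$ and $h(n,k)=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
Confirming a conjecture of Frankl and of Frankl and Wang, Huang showed that
$|\m A||\m B|\le h(n,k)^2$ whenever $\m A,\m B\subset\binom{[n]}k$ are
cross-intersecting and neither is a star. We give a short proof of this theorem
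for all such $n$ and $k$. If the smaller family has at most $\binom{n-2}{k-2}+1$
members, a direct count and log-concavity bound the product. Otherwise
$|\m A|+|\m B|\le 2h(n,k)$. This follows from a lower bound on the shadow of a
family with given support, which we derive from the Kruskal--Katona theorem by
deleting an element of minimum degree. The same estimates also determine the
extremal pairs.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom Xk$ be the set of $k$-element subsets
of $X$. A family of sets is \emph{intersecting} if no two of its members are
disjoint. It is a \emph{star} if some element lies in all its members, and it is
\emph{non-trivial} if it is non-empty and not a star. Put
\[
h(n,k):=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1 .
\]
The subject begins with the following two theorems.

\begin{theorem}[Erd\H os--Ko--Rado \cite{EKR}]
For $n\ge2k$, an intersecting family in $\binom{[n]}k$ has at most
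$\binom{n-1}{k-1}$ members.
\end{theorem}

\begin{theorem}[Hilton--Milner \cite{HM}]
For $n\ge2k\ge4$, a non-trivial intersecting family in $\binom{[n]}k$ has at most
$h(n,k)$ members.
\end{theorem}

Families $\m A$ and $\m B$ are \emph{cross-intersecting} if every member of $\m A$
meets every member of $\m B$. The first theorem has a product version for such pairs.

\begin{theorem}[Pyber \cite{Pyber}]
For $n\ge 2k$, cross-intersecting families $\m A,\m B\subset\binom{[n]}k$ satisfy
$|\m A||\m B|\le\binom{n-1}{k-1}^2$.
\end{theorem}

The product version of the second theorem was proposed by Frankl \cite{Fsum} and
by Frankl and Wang \cite{FW1}. Frankl and Wang proved it for $k\ge8$, first when
$n\ge4k$ \cite{FW1} and then when $n>2k$ \cite{FW2}, and Frankl settled $k=3$
(see the account in \cite{Huang}). The whole range is due to Huang.

\begin{theorem}[Huang \cite{Huang}]\label{thm:main}
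Let $n\ge2k\ge6$, and let $\m A,\m B\subset\binom{[n]}k$ be cross-intersecting
families, both non-trivial. Then
\[
|\m A||\m B|\le h(n,k)^2 .
\]
\end{theorem}

Huang also found the cases of equality. We keep his names for them.

\begin{construction}\label{con}
Consider the following pairs of families in $\binom{[n]}k$.
\begin{itemize}
\item \textbf{Cross-HM type} ($n>2k$). For intersecting $k$-sets $A_0,B_0$ and an
element $x\notin A_0\cup B_0$,
\[
\m A=\{A_0\}\cup\{A:x\in A,\ A\cap B_0\ne\emptyset\},\qquad
\m B=\{B_0\}\cup\{B:x\in B,\ B\cap A_0\ne\emptyset\}.
\]
\item \textbf{Cross-triangle type} ($k=3$, $n>6$). For intersecting $2$-sets $P,Q$
and an element $x\notin P\cup Q$,
\begin{align*}
\m A&=\{A:x\notin A,\ P\subset A\}\cup\{A:x\in A,\ A\cap Q\ne\emptyset\},\\
\m B&=\{B:x\notin B,\ Q\subset B\}\cup\{B:x\in B,\ B\cap P\ne\emptyset\}.
\end{align*}
\item \textbf{Complement-dual type} ($n=2k$). The family $\m A$ is non-trivial of
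size $\frac12\binom{2k}k$, and $\m B=\{B:[n]\setminus B\notin\m A\}$.
\end{itemize}
\end{construction}

\begin{theorem}[Huang \cite{Huang}]\label{thm:eq}
Equality holds in Theorem~\ref{thm:main} exactly for the pairs of
Construction~\ref{con}.
\end{theorem}

The main difficulty is that compressing a non-trivial family may turn it into a
star. Huang deals with this by using generalized shifts and a detailed description
of the pairs that admit no further shift. Wu and Zhang \cite{WZ} later solved the
problem for different uniformities, which gives a second proof. They use a
lexicographic comparison theorem for shifted pairs and a separate analysis of the
pairs that cannot be shifted.

In this paper we prove both theorems without analysing such pairs. We pass to
complements, where non-triviality says that the family covers $[n]$, and we bound
the shadow of such a family by induction on $n$. We quote only three classical
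facts, stated in Section~\ref{sec:pre}: the Kruskal--Katona theorem, the fact that
a shift does not enlarge a shadow, and the Hilton--Milner inequality for two
non-empty families.

Several ingredients have predecessors. The translation into shadows is that of
Daykin \cite{Daykin}. A bound on $|\m A|+|\m B|$ when both maximum degrees exceed
$\binom{n-2}{k-2}$ appears in \cite{FW2,Huang}; we replace the degree hypothesis by
one on the size of the smaller family. Very small families are also treated
separately in \cite{FW1}, with a lower threshold. Shadows of families with support
of a given size were studied by M\"ors \cite{Mors}, who showed that one of two
non-trivial cross-intersecting families has at most $h(n,k)$ members; see also
F\"uredi and Griggs \cite{FG}. Proposition~\ref{prop:support} below is a bound of
this kind and may well follow from the work of M\"ors. We make no claim to its
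statement, and we prove it in full.

\paragraph{Organization.}
Section~\ref{sec:pre} fixes notation and states the quoted results.
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from two lemmas, which are
proved in Sections~\ref{sec:small} and~\ref{sec:large}. Theorem~\ref{thm:eq} is
proved in Section~\ref{sec:eq}, and Section~\ref{sec:end} contains closing remarks.

\section{Preliminaries}\label{sec:pre}

\textbf{Notation.} Let $\m F$ be a finite family of sets of equal size.
\begin{itemize}
\item The \emph{support} $V(\m F)$ is the union of the members of $\m F$. The
\emph{degree} $d_{\m F}(v)$ is the number of members containing $v$.
\item $\m F(v):=\{F\setminus\{v\}:v\in F\in\m F\}$ and
$\m F(\bar v):=\{F\in\m F:v\notin F\}$.
\item The \emph{$k$-shadow} $\partial_k\m F$ consists of the $k$-sets contained in
some member of $\m F$.
\item $\m C_w(m)$ consists of the first $m$ sets of $w$ positive integers in the
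colex order, where $F$ precedes $G$ if $\max(F\triangle G)\in G$.
\item The \emph{shift} $S_{z,v}(\m F)$ is obtained by replacing each member $F$
with $v\in F$, $z\notin F$ by $(F\setminus\{v\})\cup\{z\}$, unless the latter set
already belongs to $\m F$.
\end{itemize}

\begin{theorem}[Kruskal \cite{Kruskal}, Katona \cite{Katona}]\label{thm:KK}
Let $w\ge k\ge1$. Every family $\m F$ of $m$ sets of size $w$ satisfies
$|\partial_k\m F|\ge|\partial_k\m C_w(m)|$. Moreover, $\partial_k\m C_w(m)$ is an
initial segment of the colex order on $k$-sets.
\end{theorem}

\begin{lemma}[see \cite{Fshift}]\label{lem:shift}
A shift satisfies $|S_{z,v}(\m F)|=|\m F|$ and
$|\partial_kS_{z,v}(\m F)|\le|\partial_k\m F|$.
\end{lemma}

\begin{theorem}[Hilton--Milner \cite{HM}; see also Frankl--Tokushige \cite{FT}]\label{thm:HM}
Let $N>2\ell\ge4$, and let $\m X,\m Y\subset\binom{[N]}\ell$ be non-empty and
cross-intersecting. Then
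\[
|\m X|+|\m Y|\le\binom N\ell-\binom{N-\ell}\ell+1 .
\]
If equality holds, then one of the families has a single member, or $\ell=2$ and
both consist of all $N-1$ pairs through one element.
\end{theorem}

The equality statement is needed only for Theorem~\ref{thm:eq}.

Given integers $w>k\ge2$, we write
\[
f(m):=|\partial_k\m C_w(m)|,\qquad g(m):=|\partial_{k-1}\m C_{w-1}(m)|,\qquad
L:=g(1)=\binom{w-1}{k-1}.
\]
Let $\m F$ consist of $w$-sets, of which $p$ avoid an element $v$ and $q$ contain
it. Exactly $|\partial_{k-1}\m F(v)|$ members of $\partial_k\m F$ contain $v$, so
Theorem~\ref{thm:KK} gives
\begin{equation}\label{eq:split}
|\partial_k\m F|\ge|\partial_k\m F(\bar v)|+|\partial_{k-1}\m F(v)|\ge f(p)+g(q).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on $h:=h(n,k)$ and $D:=\binom{n-2}{k-2}$. The first lemma bounds the
product when one family is small.

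\begin{lemma}\label{lem:small}
Let $n>2k\ge6$, and let $\m A,\m B\subset\binom{[n]}k$ be cross-intersecting. If
$\m A$ is non-trivial and $|\m A|\le D+1$, then $|\m A||\m B|<h^2$.
\end{lemma}

The second lemma bounds the sum for larger families.

\begin{lemma}\label{lem:large}
Let $n>2k\ge6$, and let $\m A,\m B\subset\binom{[n]}k$ be cross-intersecting. If
$\m A$ is non-trivial and $D+2\le|\m A|\le h$, then $|\m A|+|\m B|\le2h$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=2k$, then no member of $\m B$ is the complement of a member of $\m A$. Hence
$|\m A|+|\m B|\le\binom{2k}k=2h$, and the product is at most $h^2$.

Let $n>2k$ and assume $|\m A|\le|\m B|$. By Lemma~\ref{lem:small}, we may suppose
that $|\m A|\ge D+2$. The family $\m A$ has a non-trivial subfamily with at most
$k+1$ members: take one member and, for each of its elements, a member avoiding
that element. Also $h\ge\max\{k+1,D+2\}$, as is clear from \eqref{eq:h} below. If
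$|\m A|>h$, we can therefore apply Lemma~\ref{lem:large} to a non-trivial subfamily
of size exactly $h$. This gives $|\m B|\le h<|\m A|$, a contradiction. So
$|\m A|\le h$, and Lemma~\ref{lem:large} gives $|\m A|+|\m B|\le2h$. Again the
product is at most $h^2$.
\end{proof}

\section{The small case: Proof of Lemma \ref{lem:small}}\label{sec:small}

For $0\le t\le2k-2$, put $c_t:=\binom{n-2-t}{k-2}$. Then $c_0=D$, and Pascal's rule gives
\begin{equation}\label{eq:h}
h=1+c_0+c_1+\dots+c_{k-1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Fix $A=\{x_0,\dots,x_{k-1}\}\in\m A$. For each $i$, fix $A_i\in\m A$ with
$x_i\notin A_i$, and list the elements of $A_i\setminus\{x_0,\dots,x_{i-1}\}$ as
$y_{i,0},y_{i,1},\dots$; there are at most $k$ of them. Given $B\in\m B$, let $i$
be least with $x_i\in B$, and then let $j$ be least with $y_{i,j}\in B$. These
indices exist because $B$ meets $A$ and $A_i$. The pair $(i,j)$ specifies two
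elements inside $B$ and $i+j$ elements outside it. Therefore
\begin{equation}\label{eq:count}
|\m B|\le\sum_{i,j=0}^{k-1}c_{i+j}.
\end{equation}
(This bound is also a consequence of Frankl's sum theorem \cite{Fsum}.)

Suppose that $k\ge4$. Put $e_0:=c_0+1$ and $e_t:=c_t$ for $t\ge1$. The ratios
$c_{t+1}/c_t=1-\frac{k-2}{n-2-t}$ decrease as long as $c_t>0$. Moreover,
$c_1=\binom{n-3}{n-k-1}\ge\binom{n-k+1}2$, so
\[
\frac{c_1^2}{c_2}-c_0=c_1\Bigl(\frac{n-3}{n-k-1}-\frac{n-2}{n-k}\Bigr)
=\frac{(k-2)\,c_1}{(n-k)(n-k-1)}>1 .
\]
Thus the ratios $e_{t+1}/e_t$ decrease as well, and consequently
$e_0e_{i+j}\le e_ie_j$. By \eqref{eq:count} and \eqref{eq:h},
\[
|\m A||\m B|<e_0\sum_{i,j=0}^{k-1}e_{i+j}\le\Bigl(\sum_{i=0}^{k-1}e_i\Bigr)^2=h^2 .
\]

Suppose that $k=3$. Then $h=3n-8$, and \eqref{eq:count} reads $|\m B|\le9(n-4)$.
If the members of $\m A$ are pairwise disjoint, then
$|\m A||\m B|\le3n(n-4)<h^2$. Otherwise we can choose $A$, its labelling and $A_1$
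so that $x_0\in A_1$. Then $(i,j)=(1,2)$ does not occur, so
$|\m B|\le9(n-4)-c_3=8n-31$ and
\[
|\m A||\m B|\le(n-1)(8n-31)=h^2-(n^2-9n+33)<h^2. \qedhere
\]
\end{proof}

\section{The large case: Proof of Lemma \ref{lem:large}}\label{sec:large}

In the next two propositions, $w>k\ge2$ are arbitrary. We start with three
properties of $f$ and $g$, each obtained by exhibiting a family. Relations of this
sort are familiar from inductive proofs of the Kruskal--Katona theorem.

\begin{proposition}\label{prop:fg}
Let $p,q\ge1$ and $s\ge w$ be integers.
\begin{itemize}
\item[\rm(i)] If $q\le\binom s{w-1}$, then $f\bigl(\binom sw+q\bigr)=\binom sk+g(q)$.
\item[\rm(ii)] $g(p)+g(q)\ge g(p+q-1)+L$.
\item[\rm(iii)] If $2\le p\le\binom{s-2}w+1$ and $(s-w)q\le wp$, then
$f(p-1)+g(q)\ge f(p+q-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The family $\m C_w\bigl(\binom sw+q\bigr)$ consists of $\binom{[s]}w$ and the
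sets $G\cup\{s+1\}$ with $G\in\m C_{w-1}(q)\subset\binom{[s]}{w-1}$.

(ii) Take copies of $\m C_{w-1}(p)$ and $\m C_{w-1}(q)$ whose supports intersect
exactly in a common member. Their union has $p+q-1$ members, and their
$(k-1)$-shadows share $L$ sets. Apply Theorem~\ref{thm:KK} to the union.

(iii) Let $\m S:=\partial_{w-1}\m C_w(p-1)$. Since
$\m C_w(p-1)\subset\binom{[s-2]}w$, counting inclusions gives
$(s-w-1)|\m S|\ge w(p-1)$. Also $|\m S|\ge w$, because $p\ge2$. Adding these, we get
$(s-w)|\m S|\ge wp$, and so $|\m S|\ge q$. As $\m S$ is an initial segment, it
contains $\m C_{w-1}(q)$. Hence the family
\[
\m C_w(p-1)\cup\{G\cup\{s\}:G\in\m C_{w-1}(q)\}
\]
has $p+q-1$ members and a $k$-shadow of size $f(p-1)+g(q)$. Apply
Theorem~\ref{thm:KK} to it.
\end{proof}

The following proposition is the main step. Its bound is attained by
$\m C_w(m)$, for $m\ge1$, together with one further set obtained from a member by
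exchanging an element for a new one.

\begin{proposition}\label{prop:support}
Let $\m F$ be a family of $m+1$ sets of size $w$ with $|V(\m F)|=s$. If
$m\le\binom{s-1}w$, then
\[
|\partial_k\m F|\ge f(m)+L .
\]
\end{proposition}

\begin{proof}
Choose a counterexample with $s$ as small as possible and, subject to this, with
the minimum degree $q$ on $V(\m F)$ as small as possible. Let $v$ have degree $q$,
and put $p:=|\m F(\bar v)|=m+1-q$. By \eqref{eq:split}, we have $q\ge2$.

We first show that $\m F(\bar v)$ has support $V(\m F)\setminus\{v\}$. If not, some
$u\in V(\m F)\setminus\{v\}$ lies only in members containing $v$. By the choice of
$v$, the elements $u$ and $v$ then lie in exactly the same members. Take two such
members $F_1,F_2$ and an element $z\in F_1\setminus F_2$. The shift $S_{z,v}$ keeps
$F_1$. It moves $F_2$, since the new set contains $u$ but not $v$. So it preserves
the support and lowers the degree of $v$. By Lemma~\ref{lem:shift},
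$S_{z,v}(\m F)$ is again a counterexample, contrary to the choice of $q$.

In particular $p\ge1$. Hence $2\le m\le\binom{s-1}w$, which forces $s-1>w$ and
therefore $p\ge2$. Put $M:=\binom{s-2}w$.

If $p>M$, then \eqref{eq:split} and Proposition~\ref{prop:fg}(i),(ii) give
\[
|\partial_k\m F|\ge\binom{s-2}k+g(p-M)+g(q)\ge\binom{s-2}k+g(m-M)+L=f(m)+L .
\]
Here (i) applies because $p-M\le m-M\le\binom{s-2}{w-1}$.

If $p\le M$, then the minimality of $s$ gives
$|\partial_k\m F(\bar v)|\ge f(p-1)+L$. The minimum degree is at most the average
degree, so $sq\le w(p+q)$. By \eqref{eq:split} and Proposition~\ref{prop:fg}(iii),
\[
|\partial_k\m F|\ge f(p-1)+L+g(q)\ge f(m)+L .
\]
In both cases $\m F$ is not a counterexample.
\end{proof}

For the rest of the paper, let $n>2k\ge6$ unless stated otherwise, and put
$w:=n-k$ and $E:=\binom{n-2}{k-1}$. Then
\begin{equation}\label{eq:DE}
D=\binom{n-2}w,\qquad E=\binom{n-2}{w-1},\qquad h=D+E-L+1,\qquad
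\binom nk=\binom{n-2}k+D+2E .
\end{equation}
In this notation Theorem~\ref{thm:HM} takes the following form.

\begin{proposition}\label{prop:lin}
If $1\le r\le E-L$, then $g(r)\ge L+r-1$. Equality is possible only if
$r\in\{1,E-L\}$, or if $k=3$ and $r=n-3$.
\end{proposition}

\begin{proof}
Let $\m X$ consist of the complements in $[n-2]$ of the members of $\m C_{w-1}(r)$,
and let $\m Y:=\binom{[n-2]}{k-1}\setminus\partial_{k-1}\m C_{w-1}(r)$. These are
cross-intersecting families of $(k-1)$-sets, of sizes $r$ and $E-g(r)$. If $\m Y$
is empty, then $g(r)=E\ge L+r$. Otherwise Theorem~\ref{thm:HM} gives
$r+E-g(r)\le E-L+1$, with equality only in the listed cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Let $\m F:=\{[n]\setminus A:A\in\m A\}$. Since $\m A$ is non-trivial,
$V(\m F)=[n]$. A $k$-set meets every member of $\m A$ if and only if it lies outside
$\partial_k\m F$, so $|\m B|\le\binom nk-|\partial_k\m F|$.

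Write $|\m A|=D+r+1$, where $1\le r\le E-L$. As $D+r\le D+E=\binom{n-1}w$,
Propositions~\ref{prop:support}, \ref{prop:fg}(i) and~\ref{prop:lin} give
\begin{equation}\label{eq:chain}
|\partial_k\m F|\ge f(D+r)+L=\binom{n-2}k+g(r)+L\ge\binom{n-2}k+2L+r-1 .
\end{equation}
By \eqref{eq:DE}, we conclude that
\[
|\m A|+|\m B|\le(D+r+1)+(D+2E-2L-r+1)=2h. \qedhere
\]
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{The extremal pairs: Proof of Theorem \ref{thm:eq}}\label{sec:eq}

We need a strict form of the Kruskal--Katona inequality. More precise results on
its equality cases are in \cite{FG,Mors}, but the following is enough here.

\begin{proposition}\label{prop:strict}
Let $s\ge w$, and let $\m G$ be a family of $q$ sets of size $w-1$, where
$\binom{s-1}{w-1}+2\le q\le\binom s{w-1}$. If $|V(\m G)|>s$, then
$|\partial_{k-1}\m G|>g(q)$.
\end{proposition}

\begin{proof}
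Proposition~\ref{prop:support}, with $(w-1,k-1)$ in place of $(w,k)$, gives
$|\partial_{k-1}\m G|\ge g(q-1)+\binom{w-2}{k-2}$. The last member $G$ of
$\m C_{w-1}(q)$ has largest element $s$ and differs from $[w-2]\cup\{s\}$. So there
are $i<j<s$ with $i\notin G$ and $j\in G$. Replacing either $j$ or $s$ by $i$ gives
an earlier set. Hence a $(k-1)$-subset of $G$ that lies in no earlier set contains
both $j$ and $s$. It follows that
$g(q)-g(q-1)\le\binom{w-3}{k-3}<\binom{w-2}{k-2}$.
\end{proof}

We also need the estimate
\begin{equation}\label{eq:2D}
h\ge2D+3 .
\end{equation}
To see it, compare $D=\sum_{t=1}^{k-1}\binom{n-2-t}{k-1-t}$ with
$\sum_{t=1}^{k-1}c_t$ term by term, as in \cite{Huang}. Since $n>2k$, each term of
the first sum is at most the corresponding $c_t$. The last terms are $1$ and
$c_{k-1}\ge\binom k2\ge3$. Now use \eqref{eq:h}.

\begin{proof}[Proof of Theorem \ref{thm:eq}]
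In each pair of Construction~\ref{con}, both families have size $h$. Conversely,
suppose that $|\m A||\m B|=h^2$. The inequality in Lemma~\ref{lem:small} is strict,
so the proof of Theorem~\ref{thm:main} shows that $|\m A|+|\m B|\le2h$. Thus
$|\m A|=|\m B|=h$. For $n=2k$, this means that the pair is of complement-dual type.

Let $n>2k$, and let $\m F$ again be the family of complements of the members of
$\m A$. Equality must hold throughout the proof of Lemma~\ref{lem:large}, with
$r=E-L$. Hence
\begin{equation}\label{eq:tight}
|\partial_k\m F|=f(h-1)+L=\binom{n-2}k+E+L-1,
\end{equation}
and $\m B=\binom{[n]}k\setminus\partial_k\m F$. In other words, $\m B$ consists of
all $k$-sets meeting every member of $\m A$. The same holds with the two families
interchanged.

\begin{claim}\label{cl:deg}
Some element $x$ satisfies $d_{\m A}(x)\ge D+2$.
\end{claim}

\begin{proof}
Let $x$ have maximum degree $p$ in $\m A$, and suppose that $p\le D+1$. Then $x$ has
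minimum degree $q:=h-p$ in $\m F$, so $nq\le w(p+q)$. Together with \eqref{eq:2D},
this gives
\[
D+2\le q\le\frac wn\,h\le\frac w{n-1}\binom{n-1}w=E .
\]
In particular $q>p$ and $q>w$, and hence $p\ge kq/w>1$.

Since $q>p$, the $q$ members of $\m A(\bar x)$ have no common element. That is,
$V(\m F(x))=[n]\setminus\{x\}$. As $\binom{n-3}{w-1}\le D$,
Proposition~\ref{prop:strict} applies with $s=n-2$. So more than $g(q)$ members of
$\partial_k\m F$ contain $x$.

Next, at least $f(p-1)+L$ members of $\partial_k\m F$ avoid $x$. If
$V(\m F(\bar x))=[n]\setminus\{x\}$, this is Proposition~\ref{prop:support}.
Otherwise, as in the proof of that proposition, some $u\ne x$ lies in exactly the
same members of $\m F$ as $x$. Deleting $u$ and $x$ from these members leaves
$q\ge w-1$ sets of size $w-2$. By Theorem~\ref{thm:KK}, their $(k-1)$-shadow has at
least $\binom{w-1}{k-1}=L$ members. Adding $u$ to these gives $L$ members of
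$\partial_k\m F$ that avoid $x$ and lie outside $\partial_k\m F(\bar x)$, while
$|\partial_k\m F(\bar x)|\ge f(p-1)$.

Proposition~\ref{prop:fg}(iii) with $s=n$ now gives
$|\partial_k\m F|>f(p-1)+L+g(q)\ge f(h-1)+L$, contradicting \eqref{eq:tight}.
\end{proof}

\begin{claim}\label{cl:struct}
If $d_{\m A}(x)\ge D+2$, then $d_{\m B}(x)=d_{\m A}(x)$. Moreover, either
$|\m A(\bar x)|=1$, or $k=3$ and $\m A(\bar x)$ consists of the $n-3$ triples that
avoid $x$ and contain a fixed pair $P$.
\end{claim}

\begin{proof}
Write $d_{\m A}(x)=D+r$ and $q:=|\m A(\bar x)|$. Then $r\ge2$, $q\ge1$ and
$r+q=E-L+1$. By \eqref{eq:split} and Propositions~\ref{prop:fg}(i) and~\ref{prop:lin},
\[
|\partial_k\m F|\ge\binom{n-2}k+g(r)+|\partial_{k-1}\m F(x)|
\ge\binom{n-2}k+(L+r-1)+(L+q-1).
\]
By \eqref{eq:tight}, the two ends are equal. So
$|\partial_{k-1}\m F(x)|=g(q)=L+q-1$, and
\[
d_{\m B}(x)=\binom{n-1}{k-1}-(L+q-1)=h-q=d_{\m A}(x).
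\]
Since $q<E-L$, Proposition~\ref{prop:lin} shows that either $q=1$, or $k=3$ and
$q=n-3=w$. In the second case, Proposition~\ref{prop:strict} with $s=w$ shows that
$\m F(x)$ consists of all $(w-1)$-subsets of a $w$-set $W$. Take
$P:=[n]\setminus(W\cup\{x\})$.
\end{proof}

Take $x$ as in Claim~\ref{cl:deg}. By the first assertion of Claim~\ref{cl:struct},
that claim applies to $\m B$ at the same element $x$, and
$|\m A(\bar x)|=|\m B(\bar x)|$. So the same alternative holds for both families.
The members of $\m A$ containing $x$ are exactly the $k$-sets that contain $x$ and
meet every member of $\m B(\bar x)$, and likewise for $\m B$.

If $\m A(\bar x)=\{A_0\}$ and $\m B(\bar x)=\{B_0\}$, the pair is therefore of
cross-HM type. Otherwise $k=3$, and $\m A(\bar x)$, $\m B(\bar x)$ are given by
pairs $P$, $Q$. These pairs intersect, since disjoint pairs would extend to disjoint
triples in $[n]\setminus\{x\}$. As $n-3>2$, a triple containing $x$ meets every
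member of $\m A(\bar x)$ if and only if it meets $P$, and similarly for
$\m B(\bar x)$ and $Q$. Thus $(\m A,\m B)$ is of cross-triangle type.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The threshold in Lemma~\ref{lem:large} cannot be lowered. Consider the following
pair from \cite{Huang}. Let $\m A$ consist of $Y=\{3,\dots,k+2\}$ and all $k$-sets
containing $\{1,2\}$, and let $\m B$ consist of all $k$-sets meeting both $\{1,2\}$
and $Y$. Then $|\m A|=D+1$, and for $n>2k$ we have
\[
|\m A|+|\m B|=2h-1+\binom{n-k-2}{k-2}>2h .
\]
So the sum bound fails at the largest size covered by Lemma~\ref{lem:small}.

We have considered only equal uniformities. When the uniformities differ, pairs
like the one above can have a larger product than those of Hilton--Milner type
\cite{Huang}, and the exact answer is due to Wu and Zhang \cite{WZ}.
Proposition~\ref{prop:support} does not require $s=w+k$, so it applies in that
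setting as well. We have not tried to deduce their theorem from it.

\end{document}
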